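\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\DSig}{\mathrm{D}_{\Sigma}}
\newcommand{\dimA}{\dim_{\mathrm{Assouad}}}
\newcommand{\dimP}{\dim_{\mathrm{Packing}}}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Fact}[Prop]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}
\title[Fractals define the monadic structure of one successor]{A short proof that fractals define the monadic second order structure of one successor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hieronymi and Walsberg showed that if $X\subseteq\R^n$ is closed and its $C^k$-smooth points are not dense in $X$, then $(\R,<,+,X)$ defines a copy of $(\mathcal{P}(\N),\N,\in,+1)$. Their proof rests on a structure theory developed over three other papers. We give a short proof of the full theorem, including the statement on affine points, which assumes only textbook analysis.
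\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\cR$ be a first-order expansion of $(\R,<,+)$, and let $\cB$ be the two-sorted structure $(\mathcal{P}(\N),\N,\in,+1)$. Definability is in $\cR$ and allows parameters. We say that $\cR$ \textbf{defines} $\cB$ if it defines an isomorphic copy of $\cB$. This note concerns a question from tame geometry:
\begin{center}
\emph{How regular are the closed definable sets when $\cR$ does not define $\cB$?}
\end{center}
A point of $X\subseteq\R^n$ is called \textbf{$C^k$-smooth} if $X$ coincides with a $C^k$-submanifold of $\R^n$ near that point, and \textbf{affine} if $X$ coincides with an affine subspace there. The structure $\cR$ is \textbf{field-type} if some open interval $J$ carries definable operations $\oplus,\otimes$ with $(J,<,\oplus,\otimes)\cong(\R,<,+,\cdot)$. Hieronymi and Walsberg \cite[Theorem A]{HW} gave the following answer, which we state in contrapositive form.

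\begin{thmA}
Suppose that $\cR$ does not define $\cB$, and that $X\subseteq\R^n$ is closed, definable and nonempty. Then for every $k\geq 0$ the $C^k$-smooth points are dense in $X$. If moreover $\cR$ is not field-type, then the affine points are dense in $X$.
\end{thmA}

\noindent The proof in \cite{HW} starts from the theorems of \cite{HW-Monadic} that a dense $\omega$-order or a Cantor set yields $\cB$. It then uses the strong Baire category theorem, the selection theorem and the dimension theory for $\DSig$ sets from \cite{FHW}, establishes generic Hausdorff continuity of definable families, and finishes with the generic smoothness and linearity theorems of \cite{HW-Tetra}. The proof given here assumes none of these results. Beyond calculus, it needs the classical Baire category theorem, Fourier inversion, and the fact that positive distributions are measures.\newline

\noindent The structure $\cB$ is constructed only once, in Proposition~\ref{prop:baire}. That proposition says that a monotone definable union of sets that are nowhere dense \emph{in a given definable set} is again nowhere dense in that set. We can therefore argue by category on $X$ itself, instead of on its projections and fibers. Two applications show that $X$ is somewhere the graph of a continuous function, and a third makes this function $C^k$. Dimension theory, $\DSig$-selection and the Hausdorff metric play no role.\newline

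\noindent For completeness we also derive the consequence for metric dimensions, \cite[Theorem B]{HW}. Here $\dim$ is topological dimension. As in \cite{HW}, this deduction uses a theorem of Hieronymi and Miller \cite{HM}. Case (ii) is stated in \cite{HW} for sets with no affine points at all.

\begin{thmB}
Let $X\subseteq\R^n$ be a nonempty closed definable set in which the affine points are not dense. Then $\cR$ defines $\cB$ in each of the following cases:
\begin{itemize}
\item[(i)] $X$ is bounded and $\dim X<\dimA X$;
\item[(ii)] $\dim X<\dimP X$.
\end{itemize}
\end{thmB}

\noindent Several ideas below come from earlier work. For the ambient set $\R$, Proposition~\ref{prop:baire} is \cite[Lemma 3.3]{HW-Monadic}. For $\R^n$ it is the strong Baire category theorem of Fornasiero, Hieronymi and Walsberg \cite[Theorem D]{FHW}, which holds under a weaker hypothesis on $\cR$. The closest relative statement is due to And\'ujar Guerrero \cite{AG}, who proves such a Baire property for arbitrary ambient sets in $\mathrm{NTP}_2$ structures, following work of Walsberg \cite{Walsberg} on $\mathrm{NIP}$ structures. There a failure of the property yields $\mathrm{TP}_2$, whereas Theorem A requires a copy of $\cB$. To build one, we extract a sparse definable sequence from a well-chosen parameter and then code its subsets. This is the plan of \cite{HW-Monadic}, which in turn builds on \cite{HT}. Our coding uses independent pairs of sets, as in Rosenthal \cite{Rosenthal}.\newline

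\noindent Deducing smoothness from the signs of finite differences is an idea of Laskowski and Steinhorn \cite{LS}, also used in \cite{HW-Tetra}. Both papers apply a one-variable theorem of Boas and Widder \cite{BW}. We use the standard Fourier argument behind the Sobolev embedding, which treats all variables at once. The case distinction in Lemma~\ref{lem:sign} is modelled on \cite[Lemma 3.2]{HW-Monadic}. Lemma~\ref{lem:field} is essentially due to Marker, Peterzil and Pillay \cite{MPP} (see also \cite[Section 3]{HW-Tetra}), and our proof is a streamlined form of their construction of a field from slopes.

\section{Conventions and background}

\subsection{Conventions}
Distances are measured in the maximum norm $\|\cdot\|$, which is definable. We write $e_1,\dots,e_d$ for the standard basis of $\R^d$, and $\cl$ and $\Int$ for closure and interior. The space $\R^0$ is a point. Multiplication by a fixed rational number is definable.

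A \textbf{box} is a product of nonempty bounded open intervals. A \textbf{piece} of $X\subseteq\R^n$ is a nonempty intersection of $X$ with a box. Thus $Z\subseteq X$ is nowhere dense in $X$ exactly when every piece of $X$ contains a piece disjoint from $Z$. A family $(Z_t)_{t>0}$ is \textbf{decreasing} if $Z_s\supseteq Z_t$ for $s<t$, \textbf{increasing} if $Z_s\subseteq Z_t$ for $s<t$, and \textbf{monotone} in either case.

\subsection{Background}
The first fact is standard. The second is used only for Theorem B.

\begin{Fact}[{\cite[Theorem 2.1.7]{Hormander}}]\label{fact:positive}
A distribution on an open subset of $\R^d$ that is nonnegative on all nonnegative test functions is a locally finite positive measure.
\end{Fact}

\begin{Fact}[Hieronymi and Miller \cite{HM}]\label{fact:HM}
If $Y\subseteq\R^n$ is nonempty and closed and $(\R,<,+,\cdot,Y)$ does not define $\N$, then $\dim Y=\dimA Y$.
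\end{Fact}

\noindent \emph{For the rest of the paper we assume that $\cR$ does not define $\cB$.}

\section{Baire category on definable sets}

\noindent This section contains the one result on which everything else depends.

\begin{Prop}\label{prop:baire}
Let $X\subseteq\R^n$ be definable, and let $(Z_t)_{t>0}$ be a monotone definable family of subsets of $X$, each nowhere dense in $X$. Then $\bigcup_{t>0}Z_t$ is nowhere dense in $X$.
\end{Prop}

\begin{proof}
Suppose that the union is dense in a piece $P$ of $X$. We will define $\cB$. Put $K:=\cl(P)$ and replace $Z_t$ by $Z_t\cap P$. Then $K$ is compact, each $Z_t$ is nowhere dense in $K$, and the union is dense in $K$.

Call $Y\subseteq K$ \textbf{$t$-dense} if every point of $K$ is at distance less than $t$ from some point of $Y$. By compactness, every dense subset of $K$ has a finite $t$-dense subset. So for every $t>0$ some $Z_s$ is $t$-dense. Let $h(t)$ be
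\[
\tfrac12\sup\{s\in(0,1] : Z_s\text{ is $t$-dense}\}\quad\text{or}\quad 1+\inf\{s>0 : Z_s\text{ is $t$-dense}\},
\]
according as the family is decreasing or increasing. Replacing $Z_t$ by $Z_{h(t)}$, we may assume that the family is decreasing and that each $Z_t$ is $t$-dense.

For $x\in K$ let $\rho_t(x)$ be the distance from $x$ to $Z_t$, and set
\[
\psi(t):=\tfrac16\,\inf_{p\in K}\,\sup\{\rho_t(x) : x\in K,\ \|x-p\|<t\}.
\]
Both $\rho_t(x)$ and $\psi(t)$ are definable and nondecreasing in $t$, and $\rho_t$ is $1$-Lipschitz. As $\rho_t<t$, we have $\psi(t)\leq t/6$. The dense set $\{\rho_t>0\}=K\setminus\cl(Z_t)$ has a finite $t$-dense subset, so $\psi(t)>0$. Hence for all $t>0$,
\begin{equation}\label{eq:dense}
Z_t\quad\text{and}\quad\{x\in K : \rho_t(x)>5\psi(t)\}\quad\text{are both $t$-dense.}
\end{equation}

\smallskip\noindent
\emph{Step 1. There is a definable set $E=\{t_0,t_1,\dots\}\subseteq(0,1)$ with $t_{j+1}\leq\psi(t_j)$ for all $j\in\N$.}

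By \eqref{eq:dense}, for each $\varepsilon>0$ the sets $\bigcup_{t<\varepsilon}\{\rho_t>\psi(t)\}$ and $\bigcup_{t<\varepsilon}\{\rho_t<\psi(\psi(t))\}$ are dense and open in $K$. The Baire category theorem gives a point $a\in K$ that lies in both sets for all $\varepsilon=1,\frac12,\frac13,\dots$. Put
\[
T:=\cl\{s>0 : \rho_s(a)>\psi(s)\},\qquad E:=\{u\in T\cap(0,1) : T\cap(\psi(u),u)=\emptyset\}.
\]
If $u'<u$ lie in $E$, then $u'\leq\psi(u)\leq u/6$. So it suffices to show that $E$ meets $(0,\varepsilon)$ for every $\varepsilon\in(0,1)$. By the choice of $a$, there are $0<t<r<\varepsilon$ with $r\in T$ and $\rho_t(a)<\psi(\psi(t))$. For $s\in(\psi(t),t)$ monotonicity gives
\[
\rho_s(a)\leq\rho_t(a)<\psi(\psi(t))\leq\psi(s).
\]
Thus $T$ misses $(\psi(t),t)$. Let $u:=\min(T\cap[t,r])$. Then $T$ misses $(\psi(t),u)$, which contains $(\psi(u),u)$. So $u\in E$.

\smallskip\noindent
\emph{Step 2. For every $S\subseteq E$ the following compact set is nonempty:}
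\[
K_S:=\{x\in K : \rho_t(x)\leq2\psi(t)\text{ for }t\in S,\ \ \rho_t(x)\geq3\psi(t)\text{ for }t\in E\setminus S\}.
\]
Start with any $p_{-1}\in K$. By \eqref{eq:dense} we can choose successively $p_j\in K$ with $\|p_j-p_{j-1}\|<t_j$ such that $\rho_{t_j}(p_j)=0$ if $t_j\in S$, and $\rho_{t_j}(p_j)>5\psi(t_j)$ if $t_j\notin S$. These points converge to some $p\in K$, and
\[
\|p-p_j\|\leq\sum_{i>j}t_i\leq2t_{j+1}\leq2\psi(t_j).
\]
Since each $\rho_{t_j}$ is $1$-Lipschitz, $p\in K_S$.

\smallskip\noindent
\emph{Step 3. The copy of $\cB$.}
For $t\in E$ and $x\in K$ write $t\in^*x$ if $\rho_t(x)\leq2\psi(t)$. The sets $K_S$ partition the definable set
\[
C:=\{x\in K : \rho_t(x)\notin(2\psi(t),3\psi(t))\text{ for all }t\in E\},
\]
and $x\in C$ lies in $K_S$ exactly when $S=\{t\in E : t\in^*x\}$. Being compact and nonempty, each $K_S$ has a lexicographically least point, and the set $M$ of these points is definable. So is the map $\sigma:t_j\mapsto t_{j+1}$, which takes an element of $E$ to the next smaller one. Now $(M,E,\in^*,\sigma)\cong\cB$, a contradiction.
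\end{proof}

\section{Smooth points of closed definable sets}

\noindent We now prove Theorem A. We first find a piece of $X$ that is the graph of a continuous function. We then make that function $C^k$, and finally obtain a field if it is not affine.

\subsection{Graphs}

\begin{Lem}\label{lem:drop}
Let $Y\subseteq\R^d$ be a nonempty closed definable set with empty interior. Then some coordinate projection $\R^d\to\R^{d-1}$ is injective on some piece of $Y$.
\end{Lem}

\begin{proof}
For $1\leq i\leq d$ and $t>0$ let
\[
G^i_t:=\{y\in Y : y+se_i\notin Y\text{ for all }s\in(0,t]\}.
\]
The union of these sets is dense in $Y$. Indeed, let $U$ be a box and $y\in Y\cap U$. As $Y$ has empty interior, there is $z\in U\setminus Y$ with $z_i>y_i$ for all $i$. Walk from $y$ to $z$, increasing one coordinate at a time. This path stays in $U$, and its last point in the closed set $Y$ belongs to some $G^i_t$.

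By Proposition~\ref{prop:baire}, applied to the decreasing family $(G^1_t\cup\dots\cup G^d_t)_{t>0}$, some $G^i_r$ is dense in a piece $P$ of $Y$. We may take $P$ of diameter less than $r$. The sets
\[
Z_t:=\{y\in P : y+se_i\in Y\text{ for some $s$ with }t\leq s\leq r\}
\]
are closed in $P$ and disjoint from $G^i_r$, so they are nowhere dense in $P$. By Proposition~\ref{prop:baire} again, some piece $Q\subseteq P$ misses every $Z_t$. If $y$ and $y+se_i$ were both in $Q$ with $s>0$, then $s\leq r$ and $y\in Z_s$. So forgetting the $i$th coordinate is injective on $Q$.
\end{proof}

\begin{Prop}\label{prop:graph}
Let $X\subseteq\R^n$ be closed and definable. Every piece $P_0$ of $X$ contains a piece which, after a permutation of coordinates, is the graph of a continuous definable map $V\to\R^{n-d}$, where $0\leq d\leq n$ and $V\subseteq\R^d$ is open.
\end{Prop}

\begin{proof}
Let $d$ be least such that some coordinate projection $\pi:\R^n\to\R^d$ is injective on some piece $P\subseteq P_0$. After shrinking $P$, the map $\pi$ is injective on the compact set $K:=\cl(P)\subseteq X$. It is then a homeomorphism from $K$ onto $Y:=\pi(K)$. Note that every nonempty relatively open subset of $K$ contains a piece of $X$ lying in $P$.

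Suppose that $Y$ has empty interior. Lemma~\ref{lem:drop} gives a coordinate projection $\pi':\R^d\to\R^{d-1}$ that is injective on a piece $Q$ of $Y$. Then $\pi'\circ\pi$ is injective on $K\cap\pi^{-1}(Q)$, contrary to the minimality of $d$.

So $K\cap\pi^{-1}(\Int Y)$ contains a piece $P'\subseteq P$. The set $V:=\pi(P')$ is open in $Y$ and contained in $\Int Y$, hence open in $\R^d$. As $\pi|_{P'}$ has a continuous definable inverse, $P'$ is a graph over $V$ of the required kind.
\end{proof}

\subsection{Differentiability}
A real function \textbf{keeps its sign} on $W$ if it is nonnegative throughout $W$ or nonpositive throughout $W$.

\begin{Lem}\label{lem:sign}
Let $V$ be a box, and let $g:V\times(0,\delta)\to\R$ be continuous and definable. There is a box $W\subseteq V$ such that $g(\cdot,t)$ keeps its sign on $W$ for arbitrarily small $t$.
\end{Lem}

\begin{proof}
For $x\in V$ consider the open set $O_x:=\{t\in(0,\delta) : g(x,t)>0\}$. If every $O_x$ has finitely many components, then $V$ is covered by the relatively closed sets
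\[
\{x\in V : \eta\, g(x,t)\geq0\text{ for all }t\in(0,\delta/j)\},\qquad\eta=\pm1,\quad j=1,2,\dots.
\]
By the Baire category theorem one of them contains a box, and we are done.

Otherwise some $O_x$ has infinitely many components. The set $L$ of their lengths is definable, has arbitrarily small elements, and has only finitely many elements above any $t>0$. For $s\in L$ let $A_s:=\{y\in V : g(y,s)>0\}$. This set is open, so its boundary $B_s$ in $V$ is nowhere dense. Apply Proposition~\ref{prop:baire} to the finite unions $Z_t:=\bigcup_{s\in L,\,s\geq t}B_s$ to get a box $W\subseteq V$ that misses every $B_s$. As $W$ is connected, for each $s\in L$ it is either contained in $A_s$ or disjoint from $A_s$.
\end{proof}

\begin{Prop}\label{prop:smooth}
Let $V\subseteq\R^d$ be nonempty and open, where $d\geq1$, and let $f:V\to\R$ be continuous and definable. For each $k\geq0$ there is a box $W\subseteq V$ on which $f$ is $C^k$.
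\end{Prop}

\begin{proof}
Put $m:=k+d+1$, and write $\Delta_vf(x):=f(x+v)-f(x)$. Fix a box $V_0$ with closure in $V$. For small $\delta>0$ the finitely many functions
\[
(x,t)\mapsto\Delta_{te_i}^jf(x),\qquad 1\leq i\leq d,\quad 1\leq j\leq m,
\]
are defined, continuous and definable on $V_0\times(0,\delta)$. Apply Lemma~\ref{lem:sign} to each of them in turn. We obtain a box $W\subseteq V_0$ such that for each pair $(i,j)$ there are $\eta=\pm1$ and arbitrarily small $t>0$ with $\eta\,\Delta^j_{te_i}f\geq0$ on $W$. For every test function $\varphi\in C_c^\infty(W)$,
\[
t^{-j}\int\varphi\,\Delta^j_{te_i}f=\int f\;t^{-j}\Delta^j_{-te_i}\varphi\ \longrightarrow\ (-1)^j\int f\,\partial_i^j\varphi\qquad\text{as }t\to0^+.
\]
So $\eta\,\partial_i^jf$ is a positive distribution on $W$, and hence a measure by Fact~\ref{fact:positive}.

Let $\varphi\in C_c^\infty(W)$ and $u:=\varphi f$. By the Leibniz rule each $\partial_i^mu$ is a finite signed measure on $\R^d$, so it has bounded Fourier transform. Thus $\hat u(\xi)$ and all $\xi_i^m\hat u(\xi)$ are bounded, and therefore
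\[
(1+\|\xi\|)^k\,|\hat u(\xi)|=O\big((1+\|\xi\|)^{-d-1}\big).
\]
The right side is integrable on $\R^d$, so $u$ is $C^k$ by Fourier inversion. As $\varphi$ was arbitrary, $f$ is $C^k$ on $W$.
\end{proof}

\subsection{Defining a field}

\begin{Lem}\label{lem:field}
Suppose that $f$ is a definable $C^2$ function on an open interval $I$ with $f''>0$. Then there are an open interval $J$, definable operations $\oplus,\otimes$ on $J$, and a $C^1$-diffeomorphism $\tau:J\to\R$ that is an isomorphism from $(J,<,\oplus,\otimes)$ to $(\R,<,+,\cdot)$.
\end{Lem}

\begin{proof}
Extend $f$ by zero outside $I$. Call $\alpha:I^3\to\R$ a \textbf{slope} if there is a definable $g:I^3\times\R\to\R$ such that, for every $x\in I^3$, the function $g(x,\cdot)$ vanishes at $0$ and has derivative $\alpha(x)$ there. Rational constants are slopes. So is $x\mapsto f'(x_i)$, as witnessed by $f(x_i+t)-f(x_i)$. If $g$ and $h$ witness two slopes, then $g(x,t)+h(x,t)$ and $g(x,h(x,t))$ witness their sum and product. Hence every polynomial over $\Q$ in $f'(x_1),f'(x_2),f'(x_3)$ is a slope.

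The zero set of a slope $\alpha$ is definable. Indeed, for $a<b$ in $I$ the numbers $f'(b)-f'(a)$ are positive and can be arbitrarily small. So if $g$ witnesses $\alpha$, then $\alpha(x)=0$ exactly when, for all $a<b$ in $I$, every sufficiently small $t>0$ satisfies
\[
|g(x,t)|\leq\big(f(b+t)-f(b)\big)-\big(f(a+t)-f(a)\big).
\]

Choose rationals $p<q$ in $f'(I)$, let $J$ be the interval $\{x\in I : p<f'(x)<q\}$, and set
\[
\tau(x):=\frac1{q-f'(x)}-\frac1{f'(x)-p}.
\]
This is an increasing $C^1$-diffeomorphism $J\to\R$. After clearing denominators, the relations $\tau(x_1)+\tau(x_2)=\tau(x_3)$ and $\tau(x_1)\tau(x_2)=\tau(x_3)$ on $J^3$ become polynomial equations over $\Q$ in the $f'(x_i)$. They are therefore definable, and we take them as the graphs of $\oplus$ and $\otimes$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume $k\geq2$. Let $P$ be a piece of $X$. By Proposition~\ref{prop:graph}, after permuting coordinates, $P$ contains a piece that is the graph of a continuous definable $f:V\to\R^{n-d}$ with $V\subseteq\R^d$ open. If $d=0$ or $d=n$, the points of this piece are affine and hence $C^k$-smooth. Otherwise apply Proposition~\ref{prop:smooth} to the components of $f$ in turn, obtaining a box $W\subseteq V$ on which $f$ is $C^k$. The graph of $f|_W$ is open in $X$, so its points are $C^k$-smooth. This proves the first assertion.

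If the affine points are not dense in $X$, choose $P$ to contain none of them. Then $0<d<n$ and $f|_W$ is not affine. So some component $f_i$ has nonzero Hessian $H$ at some $w\in W$. Pick $v\in\Q^d$ with $v^{\mathsf T}Hv\neq0$. One of the definable functions $s\mapsto\pm f_i(w+sv)$ has positive second derivative near $0$. By Lemma~\ref{lem:field}, $\cR$ is field-type.
\end{proof}

\noindent The argument in \cite{HW} also covers $\DSig$ sets, and so does ours. Such a set is a union $A=\bigcup_{s,t>0}A_{s,t}$ of a definable family of compact sets that is monotone in each index. Let $\Omega$ be the interior of $A$ relative to $X:=\cl(A)$. Each $A_{s,t}\setminus\Omega$ is nowhere dense in $X$, and by two applications of Proposition~\ref{prop:baire} so is $A\setminus\Omega$. Hence $\Omega$ is dense and open in $X$, and the conclusions of Theorem A pass from $X$ to $A$.

\section{Metric dimensions and Theorem B}

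\noindent Following \cite{HW}, we transfer Fact~\ref{fact:HM} along the isomorphism $\tau$. We use that topological and Assouad dimension are bi-Lipschitz invariants, that topological dimension is monotone, and that packing dimension is countably stable and bounded by Assouad dimension.

\begin{proof}[Proof of Theorem B]
We show that (i) and (ii) both fail under our standing assumption that $\cR$ does not define $\cB$. As the affine points are not dense in $X$, the proof of Theorem A provides $\tau:J\to\R$ as in Lemma~\ref{lem:field}.

We claim that $\dim Y=\dimA Y$ for every nonempty compact definable $Y\subseteq\R^n$. After a rational dilation and a translation, $Y\subseteq J^n$. Let $Y'$ be obtained by applying $\tau$ to each coordinate. Since $\tau$ is bi-Lipschitz on compact subintervals of $J$, it suffices to prove the equality for $Y'$. The structure $(\R,<,+,\cdot,Y')$ is isomorphic to the definable structure $(J,<,\oplus,\otimes,Y)$, so it does not define $\cB$. It cannot define $\N$ either, for then the finite sets $\{i/j : i,j\in\N,\ 1\leq i\leq j\leq t\}$ would violate Proposition~\ref{prop:baire} in that structure. The claim follows from Fact~\ref{fact:HM}.

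Taking $Y=X$ rules out (i). Letting $Y$ range over the nonempty sets $X\cap[-j,j]^n$ with $j\in\N$, we get
\[
\dimP X=\sup_Y\,\dimP Y\leq\sup_Y\,\dimA Y=\sup_Y\,\dim Y\leq\dim X,
\]
which rules out (ii).
\end{proof}

\end{document}
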